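\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\title{Scales of M Theory beyond the Linear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive non-linear bounds on three scales of supersymmetric
Ho\v{r}ava-Witten compactifications: (i) The length of the eleventh dimension.
(ii) Newton's constant. (iii) The masses of the Kaluza-Klein gravitons.
Part (i) uses the full equations of eleven-dimensional supergravity, with
arbitrary wall sources and localized five-branes. It rests on a concavity
property of the warp factor, and includes a topological condition for the
existence of a maximal length. Parts (ii) and (iii) concern the
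five-dimensional domain wall, with any number of K\"ahler moduli and
five-branes.
\end{abstract}

\section{Introduction}

M-theory on a Calabi-Yau threefold $X$ times a segment $S^1/Z_2$ \cite{HW} can
accommodate both the unification scale and Newton's constant, because the
length $\pi\rho$ of the segment is an independent parameter. The two walls
carry magnetic charge, however, and the volume of $X$ varies between them.
Witten computed this variation to first order and found a maximal length and a
lower bound on $G_N$ \cite{witten}. Benakli extended the discussion to
non-standard embeddings \cite{ben} (see also \cite{LPT,LOW}). He classified the
models by the sign of a charge $a_o$ of the observable wall. For $a_o>0$ he
found a maximal length and an upper limit on $a_o$. For $a_o\le0$ he found no
maximal length. As he stressed, the expansion is unreliable at the lengths
where these limits are reached.

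Later work went beyond first order in two ways. Curio and Krause solved the
eleven-dimensional supersymmetry conditions when the metric of $X$ changes only
by a scale factor \cite{CK}. This requires a flux proportional at each point to
the square of the K\"ahler form, and it lowers Witten's bound on $G_N$ by a
factor $2/3$. Lukas, Ovrut, Stelle and Waldram kept all the K\"ahler moduli but
only the zero modes on $X$, and obtained an implicit five-dimensional domain
wall \cite{LOSW,LOW}. It can reach the boundary of the K\"ahler cone
\cite{GSS,MM}, and in general it does not lift to an exact eleven-dimensional
solution. The question has returned with the dark dimension scenario. Reig and
Ruiz bounded the length using proton decay \cite{RR}, on backgrounds whose warp
factors depend either on the segment alone or on $X$ alone. Blumenhagen and
Paraskevopoulou proposed to obtain a long segment from walls of zero charge
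\cite{BP}.

Gauge bundles and five-branes produce a flux which depends on all seven
internal coordinates, and the corresponding solutions are not known. We will
see that they are not needed to bound the length.

In section 2 we show that the average of the inverse warp factor is concave
along the segment. Two of the linear relations used in \cite{witten,ben} then
become exact inequalities, saturated only by the solution of \cite{CK}. We also
replace the sign of $a_o$ by a condition on the cone of effective curves. In
section 3 we pass to the five-dimensional domain wall. There we obtain a limit
on the wall charge which is stronger than the one-modulus limit, a model with
$a_o<0$ that violates it, and an optimal lower bound on every Kaluza-Klein
graviton mass. The dark matter and cosmological parts of \cite{ben} are not
considered.

\section{Scales in eleven dimensions}

We take the bulk action to be $(2\pi/\ell^9)\int\sqrt{-g}\,(R-\frac12|G|^2)$ on
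the segment, so that a five-brane carries flux $\ell^3$. The squared norm of a
$p$-form includes the factor $1/p!$. Subscripts $o$ and $h$ refer to the
observable and hidden walls.

Consider a solution with four-dimensional $N=1$ Poincar\'e supersymmetry whose
Killing spinor defines an $SU(3)$ structure $(v,J,\Omega)$ on the internal
space. The unit one-form $v$ is normal to the walls, as required by the
chirality of the spinor there. Write the warp factor as $L^{-1}$. The
supersymmetry conditions \cite{KMT,DP} include
\be
d(L^{-1}v)=0,\qquad d(L^{-3/2}\Omega)=0,\qquad *_7G=\pm L^2\,d(L^{-2}J).
\label{susy}
\ee
These are equations (3.16)--(3.18) of \cite{DP}, whose $G$ is half of ours. The
first one gives $v=L\,dy$. We take the internal space to be $X\times[0,Y]$, with
$X$ compact and the observable wall at $y=0$:
\be
ds^2=L^{-1}\eta_{\mu\nu}dx^\mu dx^\nu+g(y)+L^2dy^2 .
\label{metric}
\ee
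Both $L$ and the metric $g(y)$ on $X$ depend on all seven coordinates. We put
$u=\log L$, and denote $\partial_y$ by a prime and the exterior derivative on
$X$ by $d_X$. The one further condition that we need, the horizontal part of
equation (3.20) of \cite{DP}, is
\be
d_XJ=\tfrac12\,d_Xu\wedge J+W,\qquad W\wedge J=0 .
\label{torsion}
\ee

The second condition in (\ref{susy}) says that $L^{-3/2}\Omega$ is a
holomorphic three-form independent of $y$. The complex structure is therefore
fixed, and there is a $y$-independent volume form $\mu$ on $X$ with
\be
\tfrac16J^3=L^3\mu .
\label{mu}
\ee
We write $|\mu|=\int_X\mu$ and $\av f=|\mu|^{-1}\int_Xf\mu$. Differentiating
(\ref{mu}) gives
\be
J'=u'J+K,\qquad K\wedge J^2=0 ,
\label{K}
\ee
with $K$ of type $(1,1)$. The primitive forms $K$ and $W$ measure the change of
shape of $X$ and the part of its torsion not fixed by $L$. The slices need not
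be K\"ahler.

The fields are smooth up to the walls, except on finitely many five-branes
wrapping holomorphic curves $C_i$ at $0<y_i<Y$. We assume that, as for the flat
five-brane, $L\to\infty$ there and the components of $G$ are locally
integrable.

The volume of a slice is $V(y)=|\mu|\av{L^3}$. The gauge couplings (at level
one, normalized as in \cite{SW}) and the reduced Planck mass are
\be
\alpha_{o,h}=\frac{\ell^6}{V_{o,h}},\qquad
M_P^2=\frac1{8\pi G_N}=\frac{4\pi}{\ell^9}\int_0^YV\,dy .
\label{couplings}
\ee
A rescaling of $x^\mu$ multiplies $L$ by a constant. We fix it by requiring
that the warp factor average to one over the volume of the observable wall,
that is $\int_XL^2\mu=V_o$ at $y=0$. Finally we define
\be
\lambda(y)=\av L,\qquad \pi\rho=\int_0^Y\lambda\,dy .
\label{length}
\ee
Thus $\pi\rho$ is the mean proper length of the lines joining the walls at
fixed position on $X$. The shortest distance between the walls is at most
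$\pi\rho$.

\subsection{Concavity of the inverse warp factor}

Introduce the operator
\be
\cD f=L^4\,\nabla^a(L^{-2}\nabla_af)=f''+{\rm div}_\mu(L^2\,{\rm grad}_gf),
\label{D}
\ee
where $\nabla$ refers to the seven internal dimensions. The second form follows
because their volume element is $L^4\mu\,dy$. It shows that
$\av{\cD f}=\av f''$. The chain rule reads
\be
\cD F(f)=\frac{dF}{df}\,\cD f+\frac{d^2F}{df^2}\left(f'^2+L^2|d_Xf|^2\right).
\label{chain}
\ee

For a warp factor $e^{2A}$, the external Einstein equation
$R_{\mu\nu}=-\frac16|G|^2g_{\mu\nu}$ is $\nabla^2A+4|\nabla A|^2=\frac16|G|^2$.
This is the equation behind the usual no-go theorem \cite{MN}. With $A=-u/2$ it
becomes
\be
\cD u=-\tfrac13L^2|G|^2 .
\label{einstein}
\ee
Supersymmetry lets us evaluate the right hand side. From (\ref{susy}),
(\ref{torsion}) and (\ref{K}),
\be
\pm*_7G=dJ-2\,du\wedge J
=v\wedge L^{-1}(K-u'J)+W-\tfrac32\,d_Xu\wedge J .
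\label{starG}
\ee
The four terms are mutually orthogonal. Using $|J|^2=3$ and
$|d_Xu\wedge J|^2=2|d_Xu|^2$ we find
\be
L^2|G|^2=3u'^2+|K|^2+L^2\left(\tfrac92|d_Xu|^2+|W|^2\right).
\label{normG}
\ee
Now apply (\ref{chain}) to $L=e^u$. The terms in $u'^2$ cancel, and we are left
with
\be
\boxed{\;\cD L=-L\left[\tfrac13|K|^2
+L^2\left(\tfrac13|W|^2+\tfrac12|d_Xu|^2\right)\right]\le0\;}
\label{key}
\ee
As a check, the flat five-brane has $L^3=H$ with $H$ harmonic. For $H=H(y)$ the
eigenvalues of $K$ are $(-2,1,1)u'$, and (\ref{key}) gives $L''=-2Lu'^2$, which
is indeed $H''=0$.

Averaging (\ref{key}) over $X$ gives $\lambda''\le0$ away from the five-branes.
To include them, choose a smooth, concave, non-decreasing function $F$ with
$F(t)=t$ for $t\le1$ and $F$ constant for $t\ge2$. Put $F_k(t)=kF(t/k)$. Then
$F_k(L)$ is constant near the five-branes, and $\cD F_k(L)\le0$ elsewhere by
(\ref{chain}) and (\ref{key}). Hence $\av{F_k(L)}$ is concave on all of
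$[0,Y]$. These functions increase to $\lambda$ as $k\to\infty$. The limit is
concave and is finite for $y\ne y_i$, so it is finite everywhere. We conclude
that \emph{$\lambda$ is concave on $[0,Y]$}.

Suppose that $\lambda$ is linear. Then (\ref{key}) forces $K=W=d_XL=0$ for
$y\ne y_i$. In particular $L=\lambda(y)$ is bounded, so there are no
five-branes. Equations (\ref{torsion})--(\ref{K}) then give
\be
L=1-sy,\qquad g(y)=L\,g_{CY},
\label{homog}
\ee
with $s$ constant and $g_{CY}$ Ricci-flat and K\"ahler. This is the solution of
\cite{CK} in another coordinate. We call it the homogeneous solution.

\subsection{The length of the segment}

To convert concavity into a statement about scales we need the flux on a slice.
By (\ref{torsion}) the form
\be
\Psi=\frac{J^2}{2L}
\ee
is closed on $X$. By (\ref{K}),
$\Psi'=L^{-1}(J\wedge K+\frac12u'J^2)$. Since $*_6K=-J\wedge K$ and
$*_6J=\frac12J^2$, comparison with (\ref{starG}) gives
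\be
G|_X=-\Psi',\qquad L^{-1}J\wedge G|_X=-3L'\mu .
\label{flux}
\ee
Here we have fixed the sign of $G$ so that supersymmetric five-branes have
positive charge. Define the charge of the observable wall and a warped volume
by
\be
A_o=\ell^{-3}\int_{y=0}L^{-1}J\wedge G,\qquad \cV(y)=|\mu|\,\lambda^2 .
\ee
At lowest order $A_o$ is the integral of $J$ against the instanton source of
the wall, which is the charge used in \cite{witten,ben}. When $L$ is constant
on a slice, $\cV=V/L$. On the observable wall,
\be
\cV_o=\frac{V_o}\xi,\qquad \xi=\frac{\av{L^2}}{\av L^2}\bigg|_{y=0}.
\label{xi}
\ee
So $\xi-1$ is the relative variance of $L$ on that wall, and it is of second
order in the inhomogeneity.

Use the mean proper distance $z=\int_0^y\lambda\,dy$, which runs from $0$ to
$\pi\rho$. Then $d\cV/dz=2|\mu|\lambda'$ is non-increasing, so $\cV$ is concave
in $z$. By (\ref{flux}) its initial slope is $-\frac23\ell^3A_o$. A concave
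function lies below its tangent, which bounds $\cV_h$. It also lies above its
chord. Together with $\av{L^3}\ge\av L^3$ this gives
\be
\int_0^YV\,dy\ \ge\ |\mu|\int_0^Y\lambda^3dy=\int_0^{\pi\rho}\cV\,dz
\ \ge\ \pi\rho\,\frac{\cV_o+\cV_h}2 .
\ee
Equality with the tangent or with the chord makes $\lambda$ linear. We have
proved:

\begin{result}
Every solution of the type described above satisfies
\be
\cV_h\le\cV_o-\tfrac23\,\ell^3A_o\,\pi\rho,\qquad
M_P^2\ge\frac{2\pi}{\ell^9}\,\pi\rho\,(\cV_o+\cV_h).
\label{main}
\ee
Equality holds in either relation if and only if the solution is homogeneous.
\end{result}

To first order, the two equalities are the linear variation of the volume and
the formula for $G_N$ in terms of the mean of the two wall volumes \cite{ben}.
On the homogeneous solution the second one reproduces, up to normalization,
equation (3.10) of \cite{RR}. Result 1 shows that inhomogeneous flux, torsion,
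changes of shape and five-branes can only move these relations in one
direction.

Let $M_c=V_o^{-1/6}$, and let $R_0$ be the length that an unwarped segment
would need in order to fit $G_N$:
\be
R_0=\frac{\ell^9M_P^2}{4\pi V_o}=\frac{\alpha_o^{3/2}M_P^2}{4\pi M_c^3}.
\label{R0}
\ee
Since $\cV_h>0$, the second relation in (\ref{main}) gives
\be
\pi\rho<2\,\xi R_0 .
\label{twice}
\ee
This involves neither the charges nor any property of the hidden wall. The
constant 2 is approached by (\ref{homog}) as $L(Y)\to0$. For $\alpha_o=1/25$
and $M_c=2\cdot10^{16}$ GeV we have $1/R_0=2.1\cdot10^{15}$ GeV, and
$2R_0=1.9\cdot10^{-31}$ m. The larger figure quoted in \cite{RR} comes from a
more conservative assumption on the compactification scale. What is new here is
that a limit computed on the flat segment holds for all these backgrounds, up
to the factor $2\xi$.

\subsection{Which models have a maximal length?}

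We now fix the fields on the observable wall and let $G_N$ vary. If $A_o>0$,
the first relation in (\ref{main}) gives $\pi\rho<3\cV_o/(2\ell^3A_o)$. This is
Witten's critical length, with no expansion. A maximal length can also exist
when $A_o<0$, as we now show.

Assume that the complex manifold $X$ is Calabi-Yau, although $g(y)$ need not be
K\"ahler. For gauge bundles $v_{o,h}$ define
$\beta_{o,h}=c_2(v_{o,h})-\frac12c_2(TX)$. The boundary conditions and the
Bianchi identity \cite{witten} give
\be
[G|_X]=\ell^3\Big(\beta_o+\sum_{y_i<y}[C_i]\Big),\qquad
\beta_o+\beta_h+\sum_i[C_i]=0 .
\ee
Integrating (\ref{flux}), we find that the class of $\Psi$ is exactly piecewise
linear:
\be
[\Psi(y)]=[\Psi_o]-\ell^3\Big(y\,\beta_o+\sum_{y_i<y}(y-y_i)[C_i]\Big).
\label{class}
\ee

Take any K\"ahler class, scaled to have volume $|\mu|$. By Yau's theorem
\cite{yau} it contains a K\"ahler form $\eta$ with $\eta^3/6=\mu$. The three
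eigenvalues of $\eta$ with respect to $J$ have product $L^{-3}$, so their sum
is at least $3/L$. Therefore, at every point,
\be
\Psi\wedge\eta=L^{-1}({\rm tr}_J\eta)\,L^3\mu\ \ge\ 3L\mu .
\ee
This use of Yau's theorem is familiar from the study of balanced metrics
\cite{FX}. Integrate over $X$ and use (\ref{class}) with $C_i\cdot\eta>0$:
\be
3|\mu|\,\lambda(y)\le[\Psi_o]\cdot\eta-\ell^3y\;\beta_o\cdot\eta .
\label{cohom}
\ee
If $\beta_o\cdot\eta>0$, positivity of $\lambda$ bounds $Y$. Integrating
(\ref{cohom}) up to the zero of its right hand side then gives:

\begin{result}
For every K\"ahler class $\eta$ of volume $|\mu|$ with $\beta_o\cdot\eta>0$,
\be
\pi\rho\le\frac{([\Psi_o]\cdot\eta)^2}{6\,\ell^3|\mu|\;\beta_o\cdot\eta},
\label{toplength}
\ee
whatever the hidden bundle and the five-branes. In particular there is a
maximal length unless $\frac12c_2(TX)-c_2(v_o)$ is non-negative on the whole
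K\"ahler cone, that is, unless it lies in the closed cone of effective curves.
\end{result}

The sign of $a_o$ tests $\beta_o$ against one K\"ahler class, the one on the
wall. Result 2 tests it against all of them. The two tests agree for
$h^{1,1}=1$, and we will see in section 3.2 that they can differ for
$h^{1,1}=2$. The walls of zero charge proposed in \cite{BP} pass the stronger
test. For restrictions on the moduli from the positivity of instanton actions
at linear order, see \cite{MRW}.

\medskip
Three remarks on the range of these results:

(i) They hold in two-derivative supergravity in the bulk. Higher derivative and
instanton corrections are not included, and they matter when cycles approach
the size $\ell$. We say nothing about the strongly coupled phase of \cite{CW}.

(ii) They constrain every solution but do not prove that a solution exists for
a given bundle.

(iii) Result 1 is optimal as a consequence of the bulk equations. We do not
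claim that an actual bundle produces the homogeneous flux which saturates it.

\section{Scales in five dimensions}

We now keep only the zero modes on $X$. In the domain wall of \cite{LOSW,LOW},
$L$ depends only on $y$, with $L(0)=1$, and each slice has a K\"ahler class
$J(y)$. These are determined by
\be
\tfrac16J^3=V_oL^3,\qquad \frac{J^2}{2L}=[\Psi(y)],
\label{wall}
\ee
with $[\Psi(y)]$ given by (\ref{class}). We assume that $J(y)$ stays in the
K\"ahler cone. The scales are still given by (\ref{couplings}) and
(\ref{length}), with $\lambda=L$ and $\xi=1$. In particular
$R_0=\int_0^YL^3dy$ and $L(Y)^3=\alpha_o/\alpha_h$.

These walls are not exact eleven-dimensional solutions, so concavity needs its
own proof. For K\"ahler classes the Khovanskii-Teissier inequality states that
$J^2\cdot\eta\ge(J^3)^{2/3}(\eta^3)^{1/3}$, with equality when $\eta\propto J$.
Hence
\be
L(y)=\min_\eta\frac{[\Psi(y)]\cdot\eta}{3V_o},
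\label{min}
\ee
where $\eta$ runs over K\"ahler classes of volume $V_o$. This is the formula
for the volume of a curve class studied by Lehmann and Xiao \cite{LX}. Each
function on the right is concave in $y$, because $C_i\cdot\eta>0$. So $L$ is
concave.

Result 2 follows from (\ref{min}) as before, and in this setting it has a
partial converse. Suppose that $-\beta_o$ and $-\beta_h$ are classes of
effective curves. Wrap five-branes on them at $y=\epsilon$ and $y=Y-\epsilon$.
The flux vanishes in between, so $[\Psi]$ moves only by $O(\epsilon)$. By the
hard Lefschetz theorem, squaring is locally invertible on the K\"ahler cone.
For small $\epsilon$, (\ref{wall}) therefore has a solution for every $Y$.

\subsection{Fitting Newton's constant}

For a K\"ahler class $\eta$ of volume $V_o$ define
\be
a(\eta)=\frac{\beta_o\cdot\eta}{V_o^{1/3}},\qquad
p(\eta)=\frac{J_o^2\cdot\eta}{J_o^3}\ge1,\qquad
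a_*=\frac{3\pi M_c^2}{\alpha_o^2M_P^2}.
\ee
The usual wall charge is $a_o=a(J_o)$, for which $p=1$. Equations (\ref{class})
and (\ref{min}) give
\be
L(y)\le p-sy,\qquad s=\frac{\ell^3a(\eta)}{3V_o^{2/3}}=\frac{a(\eta)}{4a_*R_0},
\label{line}
\ee
where the last step uses (\ref{couplings}) and (\ref{R0}). If $s>0$, then
$Y\le(p-L(Y))/s$, and so
\[
R_0=\int_0^YL^3dy\le\frac{p^4-L(Y)^4}{4s}.
\]
Substituting the value of $s$:

\begin{result}
For every K\"ahler class $\eta$ of volume $V_o$ with $a(\eta)>0$,
\be
a(\eta)\le a_*\left[p(\eta)^4-\left(\frac{\alpha_o}{\alpha_h}\right)^{4/3}\right].
\ee
Hence, whatever the hidden bundle and the five-branes,
\be
\tilde a\equiv\sup_\eta\frac{a(\eta)}{p(\eta)^4}\le a_* ,
\qquad\mbox{that is}\qquad
G_N\ge\frac{\alpha_o^2\,\tilde a}{24\pi^2M_c^2}.
\label{atilde}
\ee
\end{result}

For the values used above $a_*=0.40$. In the same conventions the linear
approximation gives $a_o\le\frac23a_*$, and the homogeneous solution gives
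$a_o\le a_*$ \cite{CK}. (The value $1.7$ of \cite{ben} uses other conventions
and cannot be compared directly.)

The choice $\eta=J_o$ in (\ref{atilde}) shows that no arrangement of moduli or
five-branes relaxes the limit of \cite{CK}. Other choices strengthen it. Indeed
$p$ is stationary at $\eta=J_o$ among classes of fixed volume, while $a(\eta)$
is stationary there only if $\beta_o\propto J_o^2$. In all other cases
$\tilde a>a_o$.

\subsection{A negative charge with a maximal length}

Let $X$ be a smooth hypersurface of degree $(3,3)$ in $CP^2\times CP^2$. Its
K\"ahler cone is spanned by the hyperplane classes $H_1$ and $H_2$, with
$H_1^2H_2=H_1H_2^2=3$ and $H_i^3=0$. We label a curve class by its
intersections with $(H_1,H_2)$, so that $c_2(TX)=(36,36)$. Take
\be
v_o={\cal L}\oplus{\cal L}^{-1},\qquad c_1({\cal L})=H_1-4H_2 .
\ee
Then $c_2(v_o)=-c_1({\cal L})^2=(-24,21)$ and $\beta_o=(-42,3)$. With a trivial
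hidden bundle the five-brane class is $(60,15)=20H_2^2+5H_1^2$. It is
effective, being a sum of fibres of the two elliptic fibrations of $X$.

For $J_o\propto rH_1+H_2$ the bundle is supersymmetric when
$J_o^2\cdot H_1=4J_o^2\cdot H_2$. This reads $4r^2+6r-1=0$, so
$r=(\sqrt{13}-3)/4\simeq0.151$, and
\be
a_o=\frac{3-42r}{[\frac32r(1+r)]^{1/3}}\simeq-5.3 .
\ee
The volume initially grows away from the observable wall. By the sign of $a_o$
this model would have no maximal length. However $\beta_o\cdot H_2=3>0$, so
$\beta_o$ is positive on K\"ahler classes close to $H_2$. By Result 2 the
length is bounded, in eleven dimensions as well as in five.

For $\eta\propto tH_1+H_2$ one finds
\be
\frac{a(\eta)}{p(\eta)^4}=\frac{3-42t}{[\frac32r(1+r)]^{1/3}}\;
\frac{t(1+t)}{r(1+r)}\left(\frac{4r+1}{4t+1}\right)^4 .
\ee
At $t=1/32$ this is $2.0$, five times $a_*$. No position of the five-branes
allows this domain wall to fit $G_N$ with $\alpha_o=1/25$ and
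$M_c=2\cdot10^{16}$ GeV, although it satisfies $a_o\le a_*$. The model is not
realistic. It shows that a negative $a_o$ is not enough.

\subsection{Gravitons in the bulk}

Use the coordinate $w=\int_0^yL^3dy$, which runs from $0$ to $R_0$, and put
$U=L^4$. Since $dU/dw=4L'$ is non-increasing, $U$ is concave in $w$. The bound
(\ref{line}) with $\eta=J_o$ is an equality at $y=0$. It gives
$dU/dw\le-a_o/(a_*R_0)$ there, and hence everywhere. With
$q=(\alpha_o/\alpha_h)^{2/3}$ we obtain, for either sign of $a_o$,
\be
1-(1-q^2)\frac w{R_0}\ \le\ U(w)\ \le\ 1-\frac{a_o}{a_*}\frac w{R_0}.
\label{sandwich}
\ee
The length is $\pi\rho=\int_0^{R_0}U^{-1/2}dw$, so it is bounded on both sides:
\be
\frac{2R_0}{1+\sqrt{1-a_o/a_*}}\ \le\ \pi\rho\ \le\ \frac{2R_0}{1+q}.
\label{window}
\ee

The masses of the spin-two modes follow from the scalar wave equation on the
background \cite{BE}. For modes constant on $X$ it is $-\psi''=m^2L^3\psi$, with
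$\psi'=0$ on the walls. For $m\ne0$ the function $\phi=\psi'$ obeys
$d\phi/dw=-m^2\psi$. Therefore
\be
-\frac{d^2\phi}{dw^2}=m^2U^{-3/4}\phi,\qquad\phi(0)=\phi(R_0)=0 .
\label{dual}
\ee
Conversely, each solution of (\ref{dual}) gives a massive mode. The $m_n^2$ are
the min-max values of $\int(d\phi/dw)^2dw\big/\int U^{-3/4}\phi^2dw$, so each
of them decreases when $U$ is decreased.

By (\ref{sandwich}), $U>t\equiv1-w/R_0$ for $w>0$. For $U=t$ the weight is
integrable, and the solution vanishing at $t=0$ is
$\phi=\sqrt t\,J_{4/5}(\frac85mR_0\,t^{5/8})$, where $J_{4/5}$ is a Bessel
function. It must also vanish at $t=1$. Denoting the positive zeros of
$J_{4/5}$ by $j_{4/5,n}$, we have:

\begin{result}
For any Calabi-Yau threefold, bundles and five-branes, the Kaluza-Klein
gravitons of the domain wall have masses
\be
m_n>\frac58\,\frac{j_{4/5,n}}{R_0}
=\frac{5\pi}2\,j_{4/5,n}\,\frac{M_c^3}{\alpha_o^{3/2}M_P^2},
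\qquad n=1,2,\dots
\ee
The homogeneous solution approaches all these limits as $\alpha_h\to\infty$.
\end{result}

Since $j_{4/5,1}\simeq3.56$, the lightest mode has more than $0.70$ times its
unwarped mass $\pi/R_0$. For our reference values
$m_1>4.7\cdot10^{15}$ GeV. If $\alpha_h\le\alpha_o$, then $U\ge1$ and the same
argument gives $m_n\ge n\pi/R_0$. Spectra for particular warp profiles were
studied in \cite{INO}, and general bounds in terms of the diameter or the
isoperimetric constant of the internal space in \cite{DDMT}. Result 4 needs
only $G_N$, $\alpha_o$ and $M_c$.

\subsection{Why Newton's constant is treated in five dimensions}

One may ask whether Result 3 also follows from the eleven-dimensional bulk
equations. It does not. Let $X$ be a product of three flat two-tori with
K\"ahler forms $J_1,J_2,J_3$. The solution for two orthogonal five-branes
\cite{PT} is
\be
L=h^{2/3},\qquad J=h^{1/3}(J_1+J_2)+h^{4/3}J_3 ,
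\ee
where $h$ is a positive harmonic function on the third torus times $[0,Y]$.
Take $h=1$ at $y=0$, and $h=\varphi$ at $y=Y$ with $\av\varphi<1$ fixed. The
metric of the observable wall, its flux class and its charge $A_o>0$ are then
independent of the profile $\varphi$.

Now let $\varphi$ concentrate at a point. Then $h$ tends to a function with the
singularity of the three-dimensional Poisson kernel, which is not square
integrable. By Fatou's lemma $M_P^2\propto\int h^2$ diverges, while the length
remains bounded by (\ref{main}). This limit has large curvature, and its wall
sources are not claimed to come from bundles. It shows that an
eleven-dimensional lower bound on $G_N$ needs further input about the sources,
which we have not supplied.

\section{Conclusions}

We have studied the scales of the Ho\v{r}ava-Witten vacuum without expanding in
the wall charges. In eleven dimensions, supersymmetry and the Einstein
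equations make the average inverse warp factor concave along the segment. The
linear relations between the length, the wall volumes and Newton's constant
become inequalities, saturated only by the homogeneous solution. At fixed
$G_N$, $\alpha_o$ and $M_c$ the segment is shorter than $2\xi$ times its
unwarped length. At fixed observable wall it can be arbitrarily long only if
$\frac12c_2(TX)-c_2(v_o)$ lies in the closed cone of effective curves.

In five dimensions we found that every K\"ahler class on which the wall charge
is positive gives a lower bound on $G_N$. The resulting constraint is stronger
than the one-modulus constraint, and it can exclude models with $a_o<0$. We
also obtained the optimal lower bound on the whole tower of bulk gravitons. It
remains open to bound $\xi$, and to extend the limit on $G_N$ to eleven
dimensions, using the Yang-Mills equations on the walls.

\end{document}
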